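\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\on}{\operatorname}
\newcommand{\ol}{\overline}
\newcommand{\wh}{\widehat}
\newcommand{\del}{\partial}
\newcommand{\C}{{\mathbf C}}
\newcommand{\bP}{{\mathbf P}}
\newcommand{\bF}{{\mathbf F}}
\newcommand{\bG}{{\mathbf G}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cG}{{\mathcal G}}
\newcommand{\cH}{{\mathcal H}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cU}{{\mathcal U}}
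\newcommand{\h}{{\mathfrak h}}
\newcommand{\Xn}{X^{\natural}}
\newcommand{\Xb}{\overline{X}{}^{\natural}}
\newcommand{\An}{A^{\natural}}
\newcommand{\Ab}{\overline{A}{}^{\natural}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\uExt}{\underline{\operatorname{Ext}}}
\newcommand{\uHom}{\underline{\operatorname{Hom}}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Sym}{\operatorname{Sym}}

\begin{document}

\title{$\D$-Bundles on Abelian Varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\tableofcontents

\section{Introduction}

We describe $\D$-{\em bundles}, that is, locally projective $\D$-modules, on abelian varieties of any dimension in terms of spectral data. Ben-Zvi and Nevins \cite{BN1} did this on cubic curves, for $\D$-bundles that are normalized and are framed by a semistable bundle of degree zero. We extend their isomorphism of moduli stacks to every framing bundle and every dimension. On abelian varieties we then remove the normalization, and we allow $\D$ to be generated by any space of invariant vector fields. Sheaves on spectral curves are replaced by Cohen-Macaulay sheaves on a vector extension of the dual variety. Finally we discard the framing. For the full sheaf of differential operators, the resulting correspondence reaches all Cohen-Macaulay sheaves of middle dimension exactly when the abelian variety is simple. This rests on a numerical criterion for a subvariety of the vector extension to be affine.

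\subsection{A Brief History of the Problem}
The poles of elliptic solutions of the Kadomtsev-Petviashvili (KP) equation move as Calogero-Moser (CM) particles \cite{AMM,Kr}. Treibich and Verdier \cite{TV} placed the spectral curves of these solutions on a ruled surface $\ol{E}{}^\natural$ over the elliptic curve $E$. In the rational case, Wilson \cite{Wi} completed the phase space, and Berest and Wilson \cite{BW} identified it with a space of ideals in the Weyl algebra. These results are unified by the main theorem of \cite{BN1} (Theorem 5.1 there). It concerns a Weierstrass cubic $E$ and a vector bundle $V$ whose Fourier-Mukai transform $\wh V$ is a torsion sheaf on the smooth locus. It identifies the stack of normalized $V$-framed $\D$-bundles on $E$ with the stack of $\wh V$-framed CM spectral sheaves on $\ol{E}{}^\natural$, and the cusps of a $\D$-bundle with the positions of the particles.

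In dimension one, two later results are close to ours. Framed $\D$-bundles on any smooth curve were described in \cite{BN2} by Koszul data in place of spectral data. Rains \cite{Ra} constructed further derived equivalences between noncommutative ruled surfaces over curves of genus one.

In higher dimension the derived equivalence is due to Laumon \cite{La} and Rothstein \cite{Ro}, and was generalized in \cite{PR}. Nakayashiki \cite{Na} and Rothstein \cite{Ro} produced $\D$-modules and commuting differential operators from spectral data, and Schnell \cite{Sch} studied the transforms of holonomic modules. Krichever and Shiota \cite{KS} proved that scalar KP solutions with poles along a divisor in an abelian variety come from spectral curves, and suggested that the CM system should have an analog for such divisors. To our knowledge, the transforms of $\D$-bundles had not been characterized beyond dimension one.

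\subsection{Framed $\D$-Bundles}
Let $X$ be an abelian variety or a Weierstrass cubic, of dimension $g$. Let $\D$ be generated by $\cO_X$ and a $d$-dimensional space $\h$ of invariant vector fields. The Fourier dual of $\D$ is an affine bundle $\Xn$ of rank $d$ over the dual variety, with projective completion $\Xb$. A framing of a $\D$-module prescribes the sheaf $V$ on $X\times\bP^{d-1}$ defined by a good filtration. A framing of a complex on $\Xb$ prescribes its restriction to infinity.

Suppose first that $\h=\C\del$. The {\em cusps} of a framed $\D$-bundle are the points near which it is not isomorphic to $\D\otimes V$. We call the bundle {\em normalized} if no orbit of $\del$ consists of cusps. On a cubic this is the normalization used in \cite{BN1}.

\begin{thm}[Theorem \ref{main one}]
Let $X$ be a Weierstrass cubic or an abelian variety of any dimension, $\del$ any nonzero invariant vector field, and $V$ any vector bundle on $X$. The stack of normalized $V$-framed $\D$-bundles is isomorphic to the stack of $\wh V$-framed perfect complexes on $\Xb$ whose theta locus contains no orbit of $\del$. The cusps of a $\D$-bundle form the theta divisor of the corresponding complex.
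\end{thm}

This contains the theorem of \cite{BN1} (Remark \ref{recover}). On an abelian variety $A$ we can describe all framed $\D$-bundles, by a condition that is local on the spectral side. Call $\h$ {\em dense} if it is not tangent to a proper abelian subvariety. The full sheaf $\D_A$ always satisfies this condition.

\begin{thm}[Theorem \ref{main two}]
Let $\h$ be dense, and let $V$ be any vector bundle on $A\times\bP^{d-1}$. The stack of all $V$-framed $\D$-bundles is isomorphic to the stack of $\wh V$-framed complexes that are, locally on $\An$, complexes of vector bundles in degrees $-g,\dots,0$. If $V$ is homogeneous along $A$, this is the stack of $\wh V$-framed Cohen-Macaulay sheaves of pure dimension $d$ on $\Ab$.
\end{thm}

Theorem \ref{main two} also treats torsion-free modules and torsion-free framings, and Corollary \ref{not dense} removes the assumption that $\h$ is dense.

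\subsection{$\D$-Bundles Without Framing}
We state the remaining results here for $\D=\D_A$, so that $\An$ is the $2g$-dimensional moduli space of flat line bundles on $A$. A $\D$-bundle has {\em homogeneous symbol} if, for some good filtration, $V$ restricts to a homogeneous bundle on the general fiber $A\times\{\xi\}$. For $g=1$ this means that $V$ is semistable of degree zero. A $\D$-bundle is {\em finite-gap} if it is coherent over $\cO_A\otimes R$ for a finitely generated commutative algebra $R$ of endomorphisms. By a {\em linear subvariety} of $\An$ we mean a translate of $(A/B)^\natural$, where $B$ is an abelian subvariety.

\begin{thm}[Theorem \ref{main three}]
The Fourier-Mukai transform identifies the $\D_A$-bundles with homogeneous symbol with the Cohen-Macaulay sheaves of pure dimension $g$ on $\An$ if and only if $A$ is simple. In that case all these $\D_A$-bundles are finite-gap. For every $A$, it identifies the finite-gap $\D_A$-bundles with those Cohen-Macaulay sheaves of pure dimension $g$ whose support meets each linear subvariety $\Lambda$ in dimension at most $\frac12\dim\Lambda$.
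\end{thm}

The main difficulty is to find regular functions on the spectral variety, since all regular functions on $\An$ are constant \cite{La,Bri}. The following result overcomes it.

\begin{thm}[Theorem \ref{affine}]
A closed subscheme $Z\subset\An$ is affine if and only if $\dim(Z\cap\Lambda)\le\frac12\dim\Lambda$ for every linear subvariety $\Lambda$. If $A$ is simple, $Z$ is therefore affine if and only if $\dim Z\le g$.
\end{thm}

\subsection{Further Directions}
The KP flows correspond to modifications of spectral sheaves at infinity (Proposition \ref{flows}), but we claim no Hamiltonian structure when $g>1$. We treat singular varieties only in dimension one. When $A$ is not simple, we do not characterize the transforms of all $\D_A$-bundles with homogeneous symbol. Example \ref{bad example} shows that the local criterion then fails.

\subsection{Contents}
Section \ref{background} fixes notation and recalls the Fourier-Mukai transform. Section \ref{bundles} states the main results in full and gives examples. The remaining sections contain the proofs: of the affineness criterion in Section \ref{affine section}, of the isomorphisms of stacks in Section \ref{iso section}, and of the unframed correspondence in Section \ref{gap section}.

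\section{Background Material}\label{background}

We work over $\C$. The letter $X$ denotes an abelian variety of dimension $g\ge1$ or a Weierstrass cubic (smooth, nodal or cuspidal, with $g=1$). We write $A$ when $X$ is required to be an abelian variety. Parameter schemes $T$ are affine and of finite type.

\subsection{The Algebra $\D$ and the Variety $\Xn$}
Let $\wh X$ be the dual abelian variety or the compactified Jacobian. The invariant vector fields on $X$ (for a cubic, those generated by the action of the smooth locus) form the space $H^1(\wh X,\cO)$. Fix a subspace $\h$ of dimension $d\ge1$, and let $\D$ be the sheaf of differential operators generated by $\cO_X$ and $\h$. Its order filtration has $\on{gr}\D=\cO_X\otimes\Sym\h$. Hence $\D$ is noetherian, and has finite global dimension on smooth affine open sets. We use left modules. The anti-involution $\del\mapsto-\del$ exchanges them with the right modules of \cite{BN1}. A {\em $\D$-bundle} is a locally projective coherent $\D$-module.

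The inclusion $\h\subset H^1(\wh X,\cO)$ is the class of an $\h^*$-torsor $p:\Xn\to\wh X$. The functions of degree at most one on its fibers form an extension
\[
0\to\cO\to\cA_1\to\h\otimes\cO\to0 .
\]
Put $\Xb=\on{Proj}\Sym\cA_1$, again with projection $p$, and put $\bP=\on{Proj}\Sym\h\cong\bP^{d-1}$. The complement of $\Xn$ is the divisor $X_\infty=\wh X\times\bP$, and we let $\phi:X_\infty\to\bP$ be the projection. The line bundle $\cO(1)=\cO(X_\infty)$ restricts to $\phi^*\cO(1)$ on $X_\infty$. A line bundle that is a quotient of an iterated extension of trivial bundles is nef. In particular $X_\infty$ is nef.

\subsection{Filtered Modules}
Let $\cR=\bigoplus\D_kt^k$ be the Rees algebra. Let $\on{qgr}\cR$ be the category of coherent graded $\cR$-modules modulo those that vanish in high degree. Given $\ol N\in D^b(\on{qgr}\cR)$, we write $N$ for the complex of $\D$-modules obtained by setting $t=1$. The cone of $t:\ol N(-1)\to\ol N$ defines a complex $\sigma(\ol N)$ on $X\times\bP$, the {\em symbol} of $\ol N$.

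An object $\ol M$ of $\on{qgr}\cR$ on which $t$ is injective is the same as a coherent $\D$-module $M$ with a good filtration, given up to changes in low degree. Its symbol is the sheaf defined by $\on{gr}M$, and vanishes exactly when $M$ is $\cO$-coherent. We use the same notation over $\D_T=\D\otimes\cO_T$.

\begin{lemma}\label{duals}
The module $\uExt^j_\D(N,\D)$ has a good filtration whose symbol is a subquotient of $\uExt^j(\sigma(\ol N),\cO)$.
\end{lemma}
\begin{proof}
Represent $\ol N$ by a graded complex. The coherent graded module $Q=\uExt^j_\cR(\ol N,\cR)$ specializes to $\uExt^j_\D(N,\D)$ at $t=1$. The quotient $Q/tQ$ embeds in $\uExt^j_\cR(\ol N,\cR/t)$, whose associated sheaf is $\uExt^j(\sigma(\ol N),\cO)$. Now divide $Q$ by its $t$-torsion.
\end{proof}

\subsection{The Fourier-Mukai Transform}
The Poincar\'e sheaf $\cP$ on $X\times\wh X$ is flat over both factors. The integral functor $\bG_0:D^b(\wh X)\to D^b(X)$ with kernel $\cP$ is an equivalence, and its inverse $\bF_0$ has kernel $\cP^\vee[g]$ \cite{Mu,BuK}. Both preserve perfect complexes. On an abelian variety, $\bF_0$ identifies homogeneous (translation-invariant) vector bundles with sheaves of finite length.

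\begin{thm}[{\cite{La,Ro}, \cite[Theorem 6.5]{PR}, \cite[Theorems 4.9 and 4.12]{BN1}}]\label{FM}
Over any $T$, the functors $\bF_0,\bG_0$ lift to mutually inverse equivalences $\bF,\bG$ between the bounded derived categories of quasicoherent $\D_T$-modules and of quasicoherent sheaves on $\Xn\times T$. They also lift, degree by degree, to equivalences for graded modules over $\cR_T$ and $(\Sym\cA_1)_T$. These equivalences preserve coherence. They commute with derived base change in $T$, with twists, with multiplication by $t$, and with the derived specializations to $t=1$ and $t=0$. At $t=0$ they become $\bF_0,\bG_0$ relative to $\on{Spec}\Sym\h$.
\end{thm}

The theorem of \cite{PR} holds over an arbitrary base, and its functors are given by bimodule kernels. The compatibilities above are base change for these kernels. Coherence is preserved because induced modules go to induced modules. Passing to quotient categories gives
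\begin{equation}\label{compact FM}
\bF:D^b(\on{qgr}\cR_T)\xrightarrow{\ \sim\ }D^b_{\on{coh}}(\Xb\times T),\qquad
\bF(\ol N)|_{X_\infty\times T}=\bF_0(\sigma(\ol N)),
\end{equation}
where the restriction is derived and $\bF_0$ is taken relative to $\bP\times T$.

For an abelian variety, $\An$ is the group of line bundles in $\on{Pic}^0A$ with a $\D$-module structure, and the kernel of $\bG$ is the universal such bundle. We write $L_s=\bG(\cO_s)$ for the bundle defined by $s\in\An$.

A bounded coherent complex $\cF$ on a variety has {\em amplitude in} $[-a,0]$ if it is locally quasi-isomorphic to a complex of vector bundles in these degrees. Equivalently, $\Ext^i(\cF,\cO_s)=0$ for all closed points $s$ and all $i\notin[0,a]$. We will need two standard facts.

\begin{lemma}\label{standard}
\mbox{}
\begin{enumerate}
\item On a smooth variety, a complex has amplitude in $[-a,0]$ and support of codimension at least $a$ if and only if it is a Cohen-Macaulay sheaf of pure codimension $a$ (possibly zero).
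\item A bounded coherent complex on $Y\times T$ whose derived restrictions over the closed points of $T$ are sheaves is a $T$-flat sheaf.
\end{enumerate}
\end{lemma}
\noindent Part (1) combines the acyclicity lemma with the Auslander-Buchsbaum formula. Part (2) is \cite[Lemma 4.3]{Br}.

\subsection{Abelian Subvarieties}
For an abelian subvariety $B\subset A$, put
\[
\h_B=\h\cap\Lie B,\qquad e_B=d-\dim\h_B,\qquad \bP_B=\on{Proj}\Sym(\h/\h_B)\subset\bP .
\]
Form $B^\natural$ using $\h_B$ (so $B^\natural=\wh B$ if $\h_B=0$), and $(A/B)^\natural$ using $\h/\h_B$. Restriction of line bundles is a surjective homomorphism $\pi_B:\An\to B^\natural$ with kernel $(A/B)^\natural$. The closure of any fiber of $\pi_B$ meets $A_\infty$ inside $\phi^{-1}(\bP_B)$.

We call $\h$ {\em dense} if $e_B>0$ for all $B\ne A$, and {\em totally dense} if $e_B=d$ for all $B\neq A$. When $\h=\C\del$, both conditions say that the orbits of $\del$ are Zariski dense. The space $\h=\Lie A$ is always dense, and it is totally dense exactly when $A$ is simple.

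\section{$\D$-Bundles and Spectral Sheaves}\label{bundles}

In this section we define the moduli problems and state the main theorems. Their proofs are deferred to Sections \ref{iso section} and \ref{gap section}.

\subsection{Framings}
Fix a nonzero torsion-free coherent sheaf $V$ on $X\times\bP$, locally free if $X$ is singular. Its transform $\wh V=\bF_0(V)$ is a perfect complex on $X_\infty$.

\begin{defn}
A {\em $V$-framed $\D$-module} is a coherent $\D$-module $M$ with a good filtration and an isomorphism $\sigma(\ol M)\cong V$. A {\em $\wh V$-framed complex} is a perfect complex $\cF$ on $\Xb$ with an isomorphism from its derived restriction to $X_\infty$ to $\wh V$.
\end{defn}

A family of framed modules over $T$ is a $T$-flat coherent $\D_T$-module framed by $V\boxtimes\cO_T$. For $k\gg0$ the sheaves $M/M_k$ and $M_k$ are then $T$-flat, so families pull back. A family of framed complexes is a perfect complex on $\Xb\times T$ framed by $\wh V\boxtimes\cO_T$. Isomorphisms are taken in $\on{qgr}\cR_T$ and in the derived category, and must respect the framings. All further conditions are imposed on the fibers over closed points. Framed modules satisfy descent, so the theorems below show in particular that the stated classes of complexes form stacks.

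\subsection{Cusps and Theta Divisors}
Suppose that $\h=\C\del$, so that $\bP$ is a point, and that $V$ is a vector bundle.

\begin{defn}
A point $x\in X$ is a {\em cusp} of a $V$-framed $\D$-bundle $M$ if there is no neighborhood of $x$ on which $M$ is isomorphic to $\D\otimes V$ as a framed module. We call $M$ {\em normalized} if its set of cusps contains no orbit of the flow $\exp(\C\del)$. The {\em theta locus} of a framed complex is
\[
\Theta(\cF)=\{x\in X \mid H^*(\wh X,\ Rp_*\cF(-1)\otimes\cP_x)\neq0\}.
\]
\end{defn}

On a cubic, the orbits are the smooth locus and the singular point, if there is one. So $M$ is normalized exactly when it is trivial near the singular point and at the generic point. These are conditions (i) and (ii) of \cite[Definition 3.2]{BN1}.

\begin{thm}\label{main one}
For every $X$, every $\del\neq0$ and every vector bundle $V$, the functor $\bF$ is an isomorphism from the stack of normalized $V$-framed $\D$-bundles to the stack of $\wh V$-framed complexes $\cF$ for which $\Theta(\cF)$ contains no orbit of $\exp(\C\del)$. The set of cusps of $M$ equals $\Theta(\bF(\ol M))$, and is the support of an effective Cartier divisor.
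\end{thm}

\subsection{Arbitrary Spaces of Vector Fields}
Now let $X=A$, and let $d$ be arbitrary.

\begin{defn}
The framing $V$ is {\em admissible} if for every abelian subvariety $B\ne A$ there is a point $\xi\in\bP_B$ such that $V$ is locally free near $A\times\{\xi\}$.
\end{defn}

If $\h$ is dense, every vector bundle is admissible. If $\h$ is totally dense, it is enough that $V$ be locally free near a single fiber.

\begin{thm}\label{main two}
Suppose that $\h$ is dense. Then $\bF$ gives the following isomorphisms of stacks.
\begin{enumerate}
\item Torsion-free $V$-framed $\D$-modules correspond to $\wh V$-framed complexes with amplitude in $[1-g-d,0]$ on $\An$.
\item If $V$ is admissible, $V$-framed $\D$-bundles correspond to $\wh V$-framed complexes with amplitude in $[-g,0]$ on $\An$.
\item If $V$ is a vector bundle that is homogeneous on every $A\times\{\xi\}$, then $V$-framed $\D$-bundles correspond to Cohen-Macaulay sheaves $\cF$ of pure dimension $d$ on $\Ab$ with an isomorphism $\cF|_{A_\infty}\cong\wh V$. Families correspond to flat families.
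\end{enumerate}
\end{thm}

When $d=1$ and $V$ is a vector bundle, the conditions in (1) and (2) agree. So torsion-free framed modules are $\D$-bundles, as they are on curves. In (3) we then obtain all framed sheaves of pure dimension one on the $(g+1)$-fold $\Ab$.

\begin{corollary}\label{not dense}
Let $\h$ be arbitrary, let $B$ be the smallest abelian subvariety with $\h\subset\Lie B$, and let $V$ be a vector bundle. The stack of $V$-framed $\D$-bundles is isomorphic to the stack of $\wh V$-framed complexes $\cF$ such that $R\pi_{B*}(\cF|_{\An}\otimes p^*\cP_x)$ has amplitude in $[-\dim B,0]$ for every $x\in A$.
\end{corollary}

\subsection{Forgetting the Framing}

\begin{defn}
A coherent $\D$-module $M$ on $A$ has {\em homogeneous symbol} if, for some good filtration, $\sigma(\ol M)|_{A\times\{\xi\}}$ is a homogeneous vector bundle for general $\xi\in\bP$. It is {\em finite-gap} if it is coherent over $\cO_A\otimes R$ for some finitely generated commutative subalgebra $R\subset\on{End}_\D(M)$.
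\end{defn}

\begin{thm}\label{main three}
Suppose that $\h$ is dense.
\begin{enumerate}
\item The functor $\bF$ is an equivalence from the category of finite-gap $\D$-bundles to the category of Cohen-Macaulay sheaves of pure dimension $d$ on $\An$ whose support meets every fiber of every $\pi_B$ in dimension at most $e_B$. These $\D$-bundles have homogeneous symbol.
\item If $\h$ is totally dense, every $\D$-bundle with homogeneous symbol is finite-gap, and $\bF$ is an equivalence from these $\D$-bundles to all Cohen-Macaulay sheaves of pure dimension $d$ on $\An$.
\item If $\h$ is not totally dense, some Cohen-Macaulay sheaf of pure dimension $d$ is not the transform of a $\D$-module.
\end{enumerate}
\end{thm}

\subsection{Flows}
Let $\ol M$ and $\cF$ correspond as in part (3) of Theorem \ref{main two}. A {\em microlocal endomorphism} of $\ol M$ of order at most $n\geq0$ is a compatible system of maps
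\[
\ol M\to\ol M(n)/\ol M(n-k),\qquad k\ge1 .
\]
The term with $k=n+1$, followed by the connecting map, gives a class in $\Ext^1(\ol M,\ol M(-1))$. This class is a first-order deformation that preserves the framing. For $\cF$, the same definition gives the endomorphisms on the formal neighborhood of $A_\infty$ with a pole of order at most $n$, and the deformations that they generate. When $g=1$ these are the KP and CM flows of \cite{BN1}. As in that paper, their comparison is formal.

\begin{prop}\label{flows}
The functor $\bF$ identifies the microlocal endomorphisms of $\ol M$ and of $\cF$, together with the associated deformations.
\end{prop}
\begin{proof}
Since $\bF$ commutes with twists and with $t$, it takes the inclusion $\ol M(n-k)\subset\ol M(n)$ to the inclusion $\cF(n-k)\subset\cF(n)$. It therefore matches the quotients and the connecting maps, and it is fully faithful.
\end{proof}

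\subsection{Examples}

\begin{example}
Let $C$ be a smooth projective curve of positive genus and $c\in C$. Let $\del$ span the kernel of $H^1(\cO_C)\to H^1(\cO_C(c))$, and let $A\subset\on{Pic}^0C$ be the Zariski closure of $\exp(\C\del)$. The dual map $C\to\wh A$, with $c\mapsto0$, lifts to $f:C\to\Ab$ with $f^*A_\infty=c$. For any line bundle $\cL$ on $C$, the sheaf $f_*\cL$ thus defines an $\cO_A$-framed $\D$-bundle. This is Krichever's construction, in the form given in \cite{Ro}.

For instance, let $C$ be the genus five curve $y^2=x^{12}+1$, with $c=(0,1)$. If $\zeta$ is a primitive twelfth root of unity, the automorphism $x\mapsto\zeta x$ multiplies $x^{j-1}dx/y$ by $\zeta^j$, for $1\le j\le5$. Only the first of these forms is nonzero at $c$, so $\del$ is an eigenvector with primitive eigenvalue. The primitive eigenvalues ($j=1,5$) define an abelian surface in $\on{Pic}^0C$. This surface equals $A$, because $\mathbf Z[\zeta]$ acts on $A$. Thus $1<\dim A<\frac12\on{genus}(C)$, a range in which the introduction of \cite{KS} reports no example.
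\end{example}

\begin{example}\label{bad example}
Admissibility cannot be dropped from part (2) of Theorem \ref{main two}, even for homogeneous symbols. Let $A=E\times E'$ be a product of elliptic curves, and let $\D=\D_A$. Let $M$ be the kernel of $\D\to\delta_0\boxtimes\cO_{E'}$, where $\delta_0$ is the delta module at $0\in E$. The symbol of $M$ is trivial on all but one of the fibers $A\times\{\xi\}$. We have $\bF(\D)=\cO_{p^{-1}(0)}$ and $\bF(\delta_0\boxtimes\cO_{E'})=\cO_{E^\natural\times0}[1]$ by \cite[Section 5]{Ro}. So $\bF(M)$ is an extension of two Cohen-Macaulay sheaves of dimension two, and has amplitude in $[-2,0]$. But $M$ is not a $\D$-bundle, since $\uExt^1_\D(M,\D)=\uExt^2_\D(\delta_0\boxtimes\cO_{E'},\D)\neq0$.
\end{example}

\section{Affine Subvarieties of $\An$}\label{affine section}

In this section $\h$ is arbitrary. Our goal is the following criterion.

\begin{thm}\label{affine}
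A closed subscheme $Z\subset\An$ is affine if and only if, for every abelian subvariety $B\subset A$, all fibers of $\pi_B|_Z$ have dimension at most $e_B$.
\end{thm}

We write $H$ for the divisor $A_\infty$ and for its pullbacks. Let $\ol Z$ be the closure of $Z$ in $\Ab$, and $Z_\infty=\ol Z\cap A_\infty$. For an irreducible subvariety $Z$ put
\[
\nu(Z)=1+\dim\phi(Z_\infty),
\]
with $\nu(Z)=0$ if $Z$ is complete. Then $\nu(Z)\le\dim Z$. Recall that $H$ is nef and restricts to $\phi^*\cO(1)$ on $A_\infty$. If $m=\dim Z>0$, it follows that $\nu(Z)=m$ if and only if $H^m\cdot\ol Z>0$, that is, if and only if $H$ is big on $\ol Z$ \cite[Theorem 2.2.16]{Laz}.

\subsection{Unipotent Bundles}
We begin with two lemmas about a connected reduced projective scheme $\Sigma$.

\begin{lemma}\label{kernel}
Given $f:\Sigma\to\wh A$, let $C$ be the smallest abelian subvariety that has a translate containing $f(\Sigma)$, and let $B\subset A$ be dual to $\wh A/C$. Then the kernel of $\Lie A=H^1(\wh A,\cO)\to H^1(\Sigma,\cO)$ is $\Lie B$.
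\end{lemma}
\begin{proof}
The kernel contains $\Lie B=H^1(\wh A/C,\cO)$, since $\Sigma$ maps to a point of $\wh A/C$. Conversely, a class in the kernel vanishes on a resolution of each component of $\Sigma$, and so does the conjugate holomorphic $1$-form. This form then vanishes on the images of the Albanese varieties of the resolutions. The sum of these images is $C$, because $\Sigma$ is connected.
\end{proof}

Suppose now that $\Sigma$ is polarized and has positive dimension, and that it carries a $\C^e$-torsor with classes $c_1,\dots,c_e\in H^1(\Sigma,\cO)$. A finite-dimensional vector space $U$ with commuting nilpotent operators $\delta_1,\dots,\delta_e$ is a representation of $\C^e$. It therefore defines a vector bundle $\cU$, which is an iterated extension of trivial bundles.

\begin{lemma}\label{unipotent}
Suppose that the $c_i$ are linearly independent. Let $\lambda:\cU\to\cL$ be a surjection onto a line bundle that has degree zero on every component of $\Sigma$. Then $\cL\cong\cO$, and $\lambda$ is induced by a linear form on $U$ that vanishes on $\sum\delta_iU$.
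\end{lemma}
\begin{proof}
Filter $\cU$ with trivial line bundles as quotients. The first step on which $\lambda$ is nonzero gives a nonzero section of $\cL$. On each component this section is either zero or nowhere zero, since the degree is zero. By connectedness it trivializes $\cL$. So $\lambda$ is a section of the bundle attached to $W=U^*$.

Put $W_0=0$ and $W_j=\{w\mid\delta_iw\in W_{j-1}\text{ for all }i\}$. Let $j$ be minimal such that $\lambda$ lies in the subbundle attached to $W_j$. Its image in the trivial bundle with fiber $W_j/W_{j-1}$ is a constant $w\neq0$. If $j\ge2$, the obstruction to lifting $w$ one step is, up to sign,
\[
\sum c_i\otimes\delta_iw\ \in\ H^1(\Sigma,\cO)\otimes W_{j-1}/W_{j-2}.
\]
This class is nonzero, although $\lambda$ provides a lift. Hence $j=1$.
\end{proof}

\subsection{The Numerical Dimension of the Boundary}

\begin{prop}\label{key}
For every irreducible closed subvariety $Z\subset\An$ there is an abelian subvariety $B\subset A$ with
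\[
\dim\pi_B(Z)+e_B\le\nu(Z).
\]
\end{prop}
\begin{proof}
Put $m=\dim Z$ and $\nu=\nu(Z)$. If $\nu=m$, take $B=A$. If $\nu=0$, apply Lemma \ref{kernel} to $\Sigma=Z$. The torsor $\An$ has a section over $Z$, so $\h\subset\Lie B$ and $e_B=0$. Moreover $\pi_B(Z)$ is complete and lies in a fiber of the affine map $B^\natural\to\wh B$, so it is a point. We may therefore assume that $0<\nu<m$.

Fix a resolution $Y_0\to\ol Z$. By a {\em model} we mean a smooth projective variety $Y$ with a birational morphism to $Y_0$ and an ample class $\omega$. On $Y_0$, form the Stein factorization $\on{supp}H\to\Xi'\to\bP$. Fix an irreducible component $\Xi\subset\Xi'$ of dimension $\nu-1$, and a component $D$ of $H$ that dominates $\Xi$. We also write $D$ for its strict transforms. On any model, let $\Sigma_\xi$ be the reduced fiber of $\on{supp}H$ over $\xi\in\Xi$. It is connected, and its image in $\wh A$ does not depend on the model. For general $\xi$ it has pure dimension $m-\nu>0$.

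\smallskip
\noindent{\em Step 1: a version of Zariski's lemma on fibers.}
Call a divisor on $Y$ {\em null} if, for general $\xi$, it has degree zero on every component of $\Sigma_\xi$. For example, $H$ is null. We claim that if $\Delta$ is nef, $\Delta'$ is null, and $\Delta'-\Delta$ is effective, then $\Delta$ is null.

Let $H'$ be the part of $H$ formed by the components that dominate $\Xi$, with their multiplicities. Consider the curve class
\[
\gamma=H'\cdot H^{\nu-1}\cdot\omega^{m-\nu-1}.
\]
Let $E$ be a prime divisor. If $E$ is not a component of $H'$, then $E\cdot\gamma\ge0$ because $H$ and $\omega$ are nef. Suppose that it is a component. Then $E\cdot H^\nu=0$, since $\dim\phi(E)=\nu-1$. Also $E\cdot(H-H')\cdot H^{\nu-1}=0$, since $E$ meets $H-H'$ over a proper closed subset of $\Xi$. So $E\cdot\gamma=0$. It follows that $\gamma$ is nonnegative on effective divisors.

Intersect $H'$ with the preimage of a general linear subspace of $\bP$ of codimension $\nu-1$. This represents $H'\cdot H^{\nu-1}$ as a positive combination of all the components of finitely many general fibers $\Sigma_\xi$. Any general $\xi$ can be made to occur. Hence $\Delta\cdot\gamma\le\Delta'\cdot\gamma=0$. As $\Delta$ is nef, it has degree zero on each of these components, which proves the claim.

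\smallskip
\noindent{\em Step 2: the choice of $B$.}
Lemma \ref{kernel} attaches an abelian subvariety $B_\xi\subset A$ to each $\Sigma_\xi$. There are only countably many abelian subvarieties, so for some $B$ the set $\Omega=\{\xi\mid B_\xi=B\}$ is Zariski dense in $\Xi$. For $\xi\in\Omega$, the fiber $\Sigma_\xi$ maps to a point of $\wh B$. By semicontinuity of fiber dimension, the same holds for general $\xi$.

From now on we use only models on which $\pi_B$ extends to a morphism $\pi:Y\to\ol{B}{}^\natural$. We claim that $\pi$ contracts the general $\Sigma_\xi$. If $\h_B=0$ there is nothing more to prove. Otherwise $\pi^*B_\infty$ is nef. We also have $\pi^*B_\infty\le H$, because $H$ is locally the common polar divisor of all the fiber coordinates of $\An$, and $\pi^*B_\infty$ is that of some of them. By Step 1, $\pi^*B_\infty$ is null. The claim follows, since $B_\infty$ is ample on the fibers of $\ol{B}{}^\natural\to\wh B$. In particular, every Cartier divisor pulled back from $\pi(Y)$ is null.

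\smallskip
\noindent{\em Step 3: polynomials in the remaining coordinates.}
Let $K_B\subset K$ be the function fields of $\pi(Y)$ and $Y$, let $v=\on{ord}_D$, and put $e=e_B$. A basis of a complement to $\h_B$ in $\h$ defines a $\C^e$-torsor over $\wh A$, which is a quotient of $\An$. By Lemma \ref{kernel}, its classes are linearly independent on $\Sigma_\xi$ for $\xi\in\Omega$. A local trivialization of the torsor gives coordinates $y=(y_1,\dots,y_e)\in K^e$, whose poles over the trivializing open set are bounded by $H$. Two such tuples differ by regular functions.

Let $U\subset K_B[z_1,\dots,z_e]$ be a nonzero finite-dimensional $\C$-subspace that is stable under the operators $\delta_i=\del/\del z_i$. By Taylor's formula, the local evaluation maps $P\mapsto P(y)$ glue to a map from the associated bundle $\cU$ on $Y$ to the constant sheaf $K$. This map is nonzero, because $U$ contains a nonzero element of $K_B$. After passing to a higher model, its image is a line bundle $\cO(\Delta)$. The divisor $\Delta$ is nef, since $\cO(\Delta)$ is a quotient of $\cU$. Moreover
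\[
\Delta\le kH+\pi^*G,
\]
where $k$ bounds the degrees of the elements of $U$, and $G$ is a Cartier divisor on $\pi(Y)$ that bounds the poles of their coefficients. By Steps 1 and 2, $\Delta$ is null. So for general $\xi\in\Omega$, Lemma \ref{unipotent} shows that $\cU\to\cO(\Delta)$ is given on $\Sigma_\xi$ by a linear form $\lambda_\xi$ on $U$ that vanishes on $\sum\delta_iU$.

Fix a trivialization defined at the generic point of $D$, and let $Q\in U$ minimize $v(Q(y))$. Then $Q(y)$ generates $\cO(\Delta)$ along a dense open set $D^\circ\subset D$. For $P\in U$, the function $P(y)/Q(y)$ takes the constant value $\lambda_\xi(P)/\lambda_\xi(Q)$ on $D^\circ\cap\Sigma_\xi$. These sets are the fibers of $D^\circ\to\Xi$ over a Zariski dense set of points. We conclude:
\begin{enumerate}
\item[(a)] $v(P(y))>v(Q(y))$ for all $P\in\sum\delta_iU$;
\item[(b)] for all $P\in U$, the restriction of $P(y)/Q(y)$ to $D$ is algebraic over $\C(\Xi)$.
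\end{enumerate}

\smallskip
\noindent{\em Step 4: transcendence degrees.}
Let $P\in K_B[z_1,\dots,z_e]$ be nonzero, and let $U$ be spanned by $P$ and all its derivatives. Then $U=\C P+\sum\delta_iU$. By (a), the minimum of $v$ on $U$ is attained at $P$. In particular $P(y)\ne0$, so the $y_i$ are algebraically independent over $K_B$.

Now let $P,Q$ be nonzero polynomials with $v(P(y))\ge v(Q(y))$, and let $U$ be spanned by $P$, $Q$ and all their derivatives. By what we have just shown, $Q$ minimizes $v$ on $U$, so (b) applies. Thus the residue field of $v$ on $K'=K_B(y)$ has transcendence degree at most $\nu-1$ over $\C$. The residue field of $v$ on $K$ has transcendence degree $m-1$. The transcendence degree of an extension of residue fields is at most that of the extension of valued fields. Therefore
\[
(m-1)-(\nu-1)\le\on{trdeg}(K/K')=m-\dim\pi_B(Z)-e_B ,
\]
which is the required inequality.
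\end{proof}

If $\h$ is dense, the case $\nu=0$ shows that every complete subvariety of $\An$ is finite. For $\h=\Lie A$, compare \cite[Lemma 3.1]{Ro}.

\subsection{Proof of Theorem \ref{affine}}
Suppose that $Z$ is affine, and let $Z'$ be a positive-dimensional component of a fiber of $\pi_B|_Z$. The regular functions on the affine variety $Z'$ extend to sections of multiples of $H$ on its closure, so $H$ is big there. Since $\phi(Z'_\infty)\subset\bP_B$, we get $\dim Z'=\nu(Z')\le e_B$.

Conversely, assume the bounds on the fibers. A noetherian scheme is affine if its reduced irreducible components are. By noetherian induction, we may therefore assume that $Z$ is integral of positive dimension, and that its proper closed subschemes are affine. For $B$ as in Proposition \ref{key},
\[
\dim Z\le\dim\pi_B(Z)+e_B\le\nu(Z).
\]
So $H$ is big on $\ol Z$, and $kH\sim\omega+E$ for some $k>0$, with $\omega$ ample and $E$ effective \cite[Corollary 2.2.7]{Laz}.

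Let $I$ be a coherent ideal sheaf on $\ol Z$. By Fujita's theorem \cite[Theorem 1.4.35]{Laz}, there is an $n$ such that $I(n\omega+\Delta)$ has no higher cohomology for any nef $\Delta$. Take $\Delta=jH$ and pass to the limit over $j$. Since $\omega\sim-E$ on $Z$, this gives $H^1(Z,I(-nE))=0$. On $Z$, the sheaf $I/I(-nE)$ lives on a proper closed subscheme, which is affine. Hence $H^1(Z,I)=0$, and $Z$ is affine by Serre's criterion. \hfill\qedsymbol

\medskip
The criterion can be checked at infinity.

\begin{corollary}\label{boundary}
Let $Z\subset\An$ be closed. Suppose that for every $B\ne A$ there is a point $\xi\in\bP_B$ such that $Z_\infty\cap\phi^{-1}(\xi)$ is finite. Then $Z$ is affine.
\end{corollary}
\begin{proof}
Suppose not. Choose $B$ maximal such that some fiber of $\pi_B|_Z$ has a component $Z'$ with $\dim Z'>e_B$. Then $B\ne A$, and $e_B\geq1$ because $\bP_B$ is nonempty. Translations of $\An$ extend to $\Ab$ and commute with $\phi$, so we may assume that $Z'\subset(A/B)^\natural$. Proposition \ref{key}, applied to $A/B$, gives $B'\supset B$ with
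\[
\dim\pi_{B'}(Z')+e_{B'}\le\nu(Z')\le e_B<\dim Z'.
\]
By maximality $B'=B$, and so $\nu(Z')=e_B$. Thus a component of $Z'_\infty$ maps onto $\bP_B$. This component has dimension $\dim Z'-1>\dim\bP_B$, so all its fibers are infinite, a contradiction.
\end{proof}

\section{Isomorphism Theorems for Moduli of $\D$-Bundles}\label{iso section}

In this section we prove Theorems \ref{main one} and \ref{main two} and Corollary \ref{not dense}. We first reduce them to statements about $\C$-points.

\subsection{Reduction to Points}

\begin{lemma}\label{families}
Let $\cF$ be a family of $\wh V$-framed complexes over $T$, and let $\ol N=\bG(\cF)$.
\begin{enumerate}
\item The element $t$ is injective on every $\cH^i(\ol N)$, and $\cH^0(\ol N)$ has symbol $V\boxtimes\cO_T$. For $i\ne0$, the module $\cH^i(N)$ is $\cO$-coherent.
\item If the derived fibers of $N$ over the closed points of $T$ are concentrated in degree zero, then $\ol N$ is a family of $V$-framed $\D$-modules.
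\end{enumerate}
\end{lemma}
\begin{proof}
Represent $\ol N$ by a bounded complex of coherent graded modules with graded pieces $N_k$, so that $N=\varinjlim N_k$. By \eqref{compact FM}, its symbol is $V\boxtimes\cO_T$. So for $k\gg0$ the cone of $t:N_{k-1}\to N_k$ is a sheaf pulled back from $X$. Hence $t:\cH^i(N_{k-1})\to\cH^i(N_k)$ is injective for $i=0$ and surjective for $i\neq0$. A chain of surjections of coherent sheaves stabilizes, and (1) follows.

For (2), fix $k\gg0$. Then $\cH^i(N_k)=\cH^i(N)$ for $i\ne0$, and the cone of $N_k\to N$ is a $T$-flat sheaf. If the top cohomology of $N$ were in positive degree, it would be a nonzero coherent sheaf vanishing on every closed fiber, which is impossible. So the derived fibers of $N_k$ have no cohomology in positive degrees. By flatness of the cone, they have none in negative degrees. By Lemma \ref{standard}, $N_k$ is a $T$-flat sheaf, and hence so is $N$.
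\end{proof}

The equivalence \eqref{compact FM} matches framings and isomorphisms, and it commutes with base change. A bounded coherent complex on $\Xb\times T$ with perfect derived fibers is perfect. By Lemma \ref{families}, it is therefore enough to prove two things when $T$ is a point. First, $\bF$ takes a module of the stated kind to a complex of the stated kind. Second, for such a complex, $N$ is a module of the stated kind.

\begin{lemma}\label{amplitude}
If $M$ is a $\D$-bundle, then $\bF(M)$ has amplitude in $[-g,0]$. If $M$ is also $V$-framed, then $\bF(\ol M)$ is perfect.
\end{lemma}
\begin{proof}
For a closed point $s\in\Xn$, the transform $\bG(\cO_s)$ is a module. So
\[
\Ext^i(\bF(M),\cO_s)=H^i\big(X,\uHom_\D(M,\bG(\cO_s))\big),
\]
and this vanishes unless $0\le i\le g$. Along $X_\infty$, the complex $\bF(\ol M)$ is perfect because its restriction $\wh V$ is.
\end{proof}

\subsection{Proof of Theorem \ref{main one}}
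Let $\h=\C\del$, and let $V$ be a vector bundle. The complex $N_{-1}$ in the next proof is the analog of the shifted torsion sheaf in the Koszul data of \cite{BN2}.

\begin{prop}\label{cusps}
Let $\cF$ be a $\wh V$-framed complex, and let $\ol N=\bG(\cF)$. The set $\Theta(\cF)$ is closed, and on its complement $\ol N$ is the framed module $\D\otimes V$. If $\ol N$ is a framed $\D$-bundle $\ol M$, then $\Theta(\cF)$ is its set of cusps, and is either $X$ or the support of an effective Cartier divisor.
\end{prop}
\begin{proof}
Represent $\cF$ by the graded complex $\bigoplus_{k\ge-1}Rp_*\cF(k)$. Its transform represents $\ol N$, and has the perfect complexes $N_k=\bG_0(Rp_*\cF(k))$ as its graded pieces. By base change, $\Theta(\cF)$ is the support of $N_{-1}$. For all $k\ge0$ the framing gives exact triangles
\begin{equation}\label{triangle}
N_{k-1}\xrightarrow{\ t\ }N_k\longrightarrow V,
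\end{equation}
and $\del:N_k\to N_{k+1}$ induces the identity on $V$. Where $N_{-1}$ vanishes, it follows that $N_0=V$ and that $\cR\otimes N_0\to\bigoplus N_k$ is an isomorphism. This proves the first assertion.

Now let $\ol N=\ol M$ be a framed $\D$-bundle, and put $M_k=\cH^0(N_k)$. For $k\gg0$ the complex $N_k$ is a sheaf. By \eqref{triangle}, every $N_k$ has cohomology only in degrees $0$ and $1$, and for $k\ge0$ there are exact sequences
\[
0\to M_{k-1}\to M_k\xrightarrow{\sigma_k}V\to\cH^1(N_{k-1})\to\cH^1(N_k)\to0 .
\]
Since $\sigma_{k+1}(\del m)=\sigma_k(m)$, we have $M_{k-1}=\{m\in M_k\mid\del m\in M_k\}$. The standard filtration of $\D\otimes V$ obeys the same recursion. So on an open set where $M\cong\D\otimes V$ as framed modules, the two filtrations agree for all $k\ge-1$. There $M_{-1}=0$ and every $\sigma_k$ is surjective, so that $N_{-1}=0$. Thus $\Theta(\cF)$ is the set of cusps.

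Finally, take $k\gg0$. The sheaf $M_k$ is a vector bundle, because $M$ and $M/M_k$ are flat over $\cO_X$. The cone $W_k$ of $N_{-1}\to N_k$ is an iterated extension of copies of $V$. So $N_{-1}$ is the complex of vector bundles $M_k\to W_k$. If $\Theta(\cF)\ne X$, the two ranks agree, and $\Theta(\cF)$ is the zero set of the determinant.
\end{proof}

Lemma \ref{amplitude} and Proposition \ref{cusps} show that the transform of a normalized $\D$-bundle is a complex of the kind required by Theorem \ref{main one}.

Conversely, suppose that $\Theta(\cF)$ contains no orbit. The annihilator of an $\cO$-coherent $\D$-module is stable under $\del$, so its support is a union of orbits. Such a module therefore vanishes if it is supported in $\Theta(\cF)$. By Lemma \ref{families} and Proposition \ref{cusps}, this applies to $\cH^i(N)$ for $i\ne0$. By Lemma \ref{duals} and Proposition \ref{cusps}, it applies to $\uExt^j_\D(N,\D)$ for $j>0$. So $N$ is a module, and it is locally projective on the smooth locus, where $\D$ has finite global dimension. A singular point of $X$ is an orbit, so it lies outside $\Theta(\cF)$, and $N\cong\D\otimes V$ near it. Thus $N$ is a framed $\D$-bundle, and it is normalized by Proposition \ref{cusps}. \hfill\qedsymbol

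\begin{remark}\label{recover}
Let $X$ be a cubic, and let $\wh V$ be a torsion sheaf on the smooth locus. For $\cF$ as in Theorem \ref{main one}, we have $N_{-1}=Q[-1]$ with $Q$ a torsion sheaf on the smooth locus. So $W=Rp_*\cF(-1)$ is a semistable bundle of degree zero, trivial on the normalization if $X$ is singular. Each $Rp_*\cF(k)$ with $k\geq0$ is an extension of a torsion sheaf by $W$. Hence $\cF$ is a sheaf of dimension one, and it is pure because $W$ is torsion-free. It is thus a CM spectral sheaf in the sense of \cite[Definition 2.3]{BN1}, with particles at $\on{supp}Q=\Theta(\cF)$. Conversely, the degree condition in that definition forces $R^1p_*\cF(-1)=0$, so the theta locus of a CM spectral sheaf is its set of particles. This recovers \cite[Theorem 5.1]{BN1}.
\end{remark}

\subsection{Proof of Theorem \ref{main two}}
We now take $X=A$ and assume that $\h$ is dense.

\begin{lemma}\label{small}
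\mbox{}
\begin{enumerate}
\item The functor $\bG$ takes coherent sheaves with affine support to modules, and is exact on them.
\item If $Q\neq0$ is a coherent $\D$-module and $\bF(Q)$ has affine support, then $\bF(Q)$ is a sheaf, and $Q$ has a quotient of the form $L_s$.
\item Every $\cO$-coherent $\D$-module is an iterated extension of modules $L_s$.
\end{enumerate}
\end{lemma}
\begin{proof}
For a sheaf on an affine subscheme $Z$, the functor $\bG$ is a direct image along the affine map $A\times Z\to A$. This gives (1). In (2), it follows that $\bG(\cH^i\bF(Q))=\cH^i(Q)$, so $\bF(Q)$ is a sheaf. Now apply $\bG$ to a surjection $\bF(Q)\to\cO_s$. In (3), the symbol vanishes, so the support of the transform misses $A_\infty$. The support is then complete, hence finite, and the transform is a sheaf of finite length.
\end{proof}

\begin{proof}[Proof of part (1) of Theorem \ref{main two}]
The variety $\An$ is smooth of dimension $g+d$, so
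\[
\Ext^i(\cO_s,\cF)\cong H^{i-g-d}(\cF\otimes^L\cO_s).
\]
Thus $\cF$ has amplitude in $[1-g-d,0]$ on $\An$ if and only if, for all $s$,
\begin{equation}\label{test}
\Ext^i_\D(N,L_s)=0\ \text{ for } i<0,\qquad \Ext^i_\D(L_s,N)=0\ \text{ for } i\le0 .
\end{equation}
A torsion-free module satisfies \eqref{test}, since the $L_s$ are torsion modules.

Conversely, assume \eqref{test}. By Lemmas \ref{families} and \ref{small}, a nonzero $\cH^i(N)$ with $i\neq0$ has both a submodule and a quotient of the form $L_s$. So the top cohomology of $N$ cannot lie in positive degree, nor the bottom cohomology in negative degree. Thus $N$ is a module, and by \eqref{test} it has no nonzero $\cO$-coherent submodule. With the induced filtration, the symbol of its torsion submodule is a torsion subsheaf of $V$, and so is zero. The torsion submodule is therefore $\cO$-coherent, and vanishes.
\end{proof}

\begin{proof}[Proof of part (2)]
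One direction is Lemma \ref{amplitude}. Suppose that $\cF$ has amplitude in $[-g,0]$ on $\An$. By part (1), $N$ is a module. If it is not locally projective, let $j>0$ be maximal such that $Q=\uExt^j_\D(N,\D)$ is nonzero.

For each $B\neq A$, admissibility and Lemma \ref{duals} give a point $\xi\in\bP_B$ such that the symbol of $Q$ vanishes near $A\times\{\xi\}$. Regard $Q$ as a left module. By \eqref{compact FM}, the support of $\bF(\ol Q)$ misses $\phi^{-1}(\xi)$. Corollary \ref{boundary} now shows that $\bF(Q)$ has affine support. By Lemma \ref{small}, $Q$ has a quotient $L_s$. We obtain a surjection of Zariski sheaves
\[
\uExt^j_\D(N,L_{-s})=Q\otimes_\D L_{-s}\longrightarrow L_s\otimes_\D L_{-s}=\cO_A/\h\cO_A .
\]
The functor $H^g(A,-)$ is right exact, and $\h$ acts by zero on $H^g(A,\cO_A)=\C$. Hence $H^g(A,\cO_A/\h\cO_A)=\C$. Since $\uExt^q_\D(N,L_{-s})=0$ for $q>j$, it follows that
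\[
\Ext^{g+j}(\cF,\cO_{-s})=\Ext^{g+j}_\D(N,L_{-s})=H^g\big(A,\uExt^j_\D(N,L_{-s})\big)\neq0 .
\]
This contradicts the bound on the amplitude.
\end{proof}

\begin{proof}[Proof of part (3)]
Here $\wh V$ is a sheaf that is finite and flat over $\bP$. It is therefore Cohen-Macaulay of codimension $g$ in $A_\infty$. A complex $\cF$ as in part (2) thus has amplitude in $[-g,0]$ on all of $\Ab$. Every positive-dimensional component of its support meets $A_\infty$, and does so in dimension at most $d-1$. So the support has dimension at most $d$. By Lemma \ref{standard}, $\cF$ is a Cohen-Macaulay sheaf of pure dimension $d$, and a family of such complexes is a flat family of sheaves.

Conversely, a sheaf $\cF$ of pure dimension $d$ with $\cF|_{A_\infty}\cong\wh V$ has no associated point on $A_\infty$. So $t$ is injective on $\cF$, and on any flat family of such sheaves. The derived restriction to $A_\infty$ is then the ordinary one, and Lemma \ref{standard} gives the amplitude.
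\end{proof}

\begin{proof}[Proof of Corollary \ref{not dense}]
The space $\h$ is tangent to the cosets $x+B$, and is dense for $B$. The restriction of the universal bundle to $(x+B)\times\An$ is the pullback of the universal bundle on $B\times B^\natural$, tensored with $p^*\cP_x$. By base change, the complex in the statement is therefore the transform of the derived restriction of $N$ to $x+B$. This restriction is framed by a vector bundle. By part (2) of Theorem \ref{main two}, the condition in the corollary says that all these restrictions are $\D$-bundles.

This holds if $N$ is a $\D$-bundle. Conversely, suppose that it holds. The cohomology modules of $N$ and of $R\uHom_\D(N,\D)$ in positive degrees are $\cO$-coherent, by Lemmas \ref{families} and \ref{duals}. Nakayama's lemma, applied in the top degree, shows that they vanish. A perfect complex with these two vanishing properties is a locally projective module.
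\end{proof}

\section{Finite-Gap $\D$-Bundles}\label{gap section}

In this section we prove Theorem \ref{main three}. We continue to assume that $\h$ is dense.

\subsection{Sheaves with Affine Support}

\begin{lemma}\label{gap}
A coherent $\D$-module $M$ is finite-gap if and only if $\bF(M)$ has affine support.
\end{lemma}
\begin{proof}
If the support is affine, $\bF(M)$ is a sheaf by Lemma \ref{small}. Let $\on{Spec}R$ be its scheme-theoretic support. Then $R$ acts on $M$, and $M$ is the direct image of a coherent sheaf on $A\times\on{Spec}R$.

Conversely, suppose that $M$ is coherent over $\cO_A\otimes R$. Regard it as an $\cO$-coherent $\D_T$-module with $T=\on{Spec}R$, and let $Z'\subset\An\times T$ be the support of its relative transform. The direct image of this transform on $\wh A\times T$ is $\bF_0(M)$, which is coherent. Since $p$ is affine, $Z'$ is finite over $\wh A\times T$, and so proper over $T$. Complete subvarieties of $\An$ are finite, so $Z'$ is finite over $T$, and hence affine. The direct image of the relative transform on $\An$ is $\bF(M)$, which is also coherent. So $Z'$ is finite and surjective over the support of $\bF(M)$, and this support is affine by Chevalley's theorem.
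\end{proof}

\begin{prop}\label{affine support}
Let $\cF$ be a coherent sheaf on $\An$ with affine support, and let $M=\bG(\cF)$. Then $M$ has homogeneous symbol. It is a $\D$-bundle if and only if $\cF$ is Cohen-Macaulay of pure dimension $d$.
\end{prop}
\begin{proof}
By Theorem \ref{affine} with $B=0$, the support has dimension at most $d$. Extend $\cF$ to a coherent sheaf $\ol\cF$ on $\Ab$ on which $t$ is injective. Its restriction to $A_\infty$ has dimension at most $d-1$, and so is finite and flat over a dense open set $\bP^\circ\subset\bP$. Put $\ol N=\bG(\ol\cF)$. The symbol $\sigma(\ol N)$ has no cohomology in negative degrees, and over $\bP^\circ$ it is a family of homogeneous bundles in degree zero.

By the long exact sequence, $t$ is injective on $\cH^0(\ol N)$, which thus defines a good filtration of $M$. The symbol of this filtration is a subsheaf of $\cH^0(\sigma(\ol N))$, and the quotient is the kernel of $t$ on $Q=\cH^1(\ol N)(-1)$. Since $N=M$ is a module, $Q$ is killed by a power of $t$. The sheaf $Q/tQ$ embeds in a twist of $\cH^1(\sigma(\ol N))$, so it vanishes over $\bP^\circ$. The same is then true of every $t^jQ/t^{j+1}Q$, and hence of the kernel of $t$. So $M$ has homogeneous symbol.

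If $M$ is a $\D$-bundle, Lemmas \ref{amplitude} and \ref{standard} show that $\cF$ is Cohen-Macaulay of pure dimension $d$. Conversely, suppose that $\cF$ has this property. Let $\iota:U\to A$ be an affine open set, and let $M'$ be any $\D(U)$-module. Since $U$ is affine, $\bF(\iota_*M')=\cG[g]$ for a quasicoherent sheaf $\cG$. Thus
\[
\Ext^i_{\D(U)}(M(U),M')=\Ext^{g+i}(\cF,\cG).
\]
The sheaves $\uExt^q(\cF,\cG)$ vanish for $q>g$. They have no higher cohomology, being quasicoherent on the affine support of $\cF$. So the displayed group vanishes for $i>0$, and $M(U)$ is projective.
\end{proof}

\subsection{Proof of Theorem \ref{main three}}
Part (1) follows from Theorem \ref{affine}, Lemmas \ref{small} and \ref{gap}, and Proposition \ref{affine support}.

Suppose that $\h$ is totally dense. Then $\bP_B=\bP$ and $e_B=d$ for all $B\neq A$, so the inequalities in part (1) hold for every sheaf of dimension $d$. Let $M$ have homogeneous symbol. By generic flatness and \eqref{compact FM}, the support of $\bF(\ol M)$ meets $\phi^{-1}(\xi)$ in a finite set for general $\xi$. By Corollary \ref{boundary}, $\bF(M)$ has affine support. So $M$ is finite-gap, and part (2) follows from part (1).

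Finally, suppose that $e_B<d$ for some $B\ne A$. The group $(A/B)^\natural$ has dimension greater than $e_B$, so it contains a closed subvariety $Z_1$ of dimension $e_B+1\le d$. Let $\cL$ be an ample line bundle on the quasiprojective variety $\An$. Since $Z_1$ has codimension at least $g$, there is a complete intersection $Z\supset Z_1$ of $g$ sections of a power of $\cL$. The scheme $Z$ is Cohen-Macaulay of pure dimension $d$, and by Theorem \ref{affine} it is not affine.

The derived fiber of $\bG(\cL^{-k}|_Z)$ at $0\in A$ is $R\Gamma(Z,\cL^{-k})$. Suppose that these transforms were modules for all $k\geq0$. Then no $\cL^{-k}|_Z$ would have higher cohomology. Every coherent sheaf on $Z$ is a quotient of a finite sum of these line bundles. By descending induction on the cohomological degree, no coherent sheaf on $Z$ would have higher cohomology, and $Z$ would be affine. This contradiction proves part (3). \hfill\qedsymbol

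\end{document}
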